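\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{Optimal product-free sets in quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers proved that a product-free subset of a finite group has density at most $D^{-1/3}$,
where $D$ is the least degree of a nontrivial representation.
We show that the exponent $1/3$ is best possible: for $q\equiv 1 \pmod 3$,
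a coloring in the split Cayley hexagon gives a product-free subset of $G_2(q)$
of density $(\frac13-o(1))D^{-1/3}$.
Kedlaya's construction from 1997 reaches density of order $D^{-1/2}$ at best.

The same coloring shows that the Nikolov--Pyber threshold for $B^3=G$ is sharp up to a constant factor.
For $G=\PSU_3(q)$, $q\equiv 1\pmod 3$, it gives product-free sets of size $\Omega(|G|^{7/8})$,
improving on $\Omega(|G|^{13/16})$.
\end{abstract}

\section{Introduction}

A subset $A$ of a finite group $G$ is \textit{product-free} if $gh\notin A$ for all $g,h\in A$.
The study of such sets in arbitrary groups goes back to Babai and S\'os \cite{BS85};
see Kedlaya's survey \cite{Ked09} for its history.
Write $\alpha(G)$ for the largest density $|A|/|G|$ of a product-free set,
and $D=D(G)$ for the least degree of a nontrivial complex representation of $G$.
Groups with large $D$ are called \textit{quasirandom}.

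Gowers \cite{Gow08} proved that $ab=c$ has a solution in $A\times B\times C$ whenever $|A||B||C|>|G|^3/D$.
In particular, every nontrivial finite group satisfies
\begin{align}
 \alpha(G)\leq D^{-1/3}. \label{eq:gowers}
\end{align}
The standard lower bound is due to Kedlaya \cite{Ked97}: if $G$ has a proper subgroup of index $m$, then
\[
 \alpha(G)=\Omega\left(m^{-1/2}\right).
\]
As $m>D$, this never gives more than order $D^{-1/2}$.
Kedlaya \cite{Ked09} also showed that the inequality for three sets is essentially optimal,
but his three sets have very different sizes, and the gap between the exponents $1/2$ and $1/3$ remained.
For alternating groups the correct exponent is $1/2$, by work of Eberhard \cite{Ebe16}
and of Keevash, Lifshitz, and Minzer \cite{KLM24}.
To the best of our knowledge, no family with $\alpha(G)\geq D^{-1/2+\varepsilon}$ and $D\to\infty$ was known.
We show that in general the correct exponent is $1/3$.

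\begin{Theorem}\label{thm:main}
 Let $q\equiv 1\pmod 3$ be a prime power. Then $G=G_2(q)$ has a product-free subset of density
 \[
  \frac{q^3}{3(q^4+q^2+1)}.
 \]
 Hence, $(\frac13-o(1))D^{-1/3}\leq \alpha(G)\leq D^{-1/3}$ as $q\to\infty$.
\end{Theorem}

The second assertion follows from the first, from \eqref{eq:gowers}, and from the known value
$D(G_2(q))=q^3+1$ for $q\equiv 1\pmod 3$, see \cite{Lub01}.
Thus, the largest product-free sets in these groups have size $\Theta(|G|^{13/14})$,
whereas Kedlaya's bound gives $\Omega(|G|^{23/28})$.
By the prime number theorem for arithmetic progressions, Theorem \ref{thm:main} also determines
the supremum of $\alpha(G)$ over all groups with $D(G)\geq k$ up to a factor $3+o(1)$, as $k\to\infty$.

Nikolov and Pyber \cite{NP11} deduced from Gowers's theorem that every subset $B$ of density
greater than $D^{-1/3}$ satisfies $B^3=G$. Here, too, the exponent cannot be improved.

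\begin{Theorem}\label{thm:cube}
 Let $q\equiv 1\pmod 3$. Then $G=G_2(q)$ has a subset $B=B^{-1}$ of density
 $(\frac13-o(1))D^{-1/3}$ with $B^3\neq G$.
\end{Theorem}

Restricting our sets to a subgroup gives a new bound for a second family of simple groups.

\begin{Theorem}\label{thm:unitary}
 Let $q\equiv 1\pmod 3$. Then $\alpha(\PSU_3(q))\geq (\frac13-o(1))q^{-1}$.
\end{Theorem}

Here Kedlaya's bound is $\Omega(q^{-3/2})$, and \eqref{eq:gowers} is $O(q^{-2/3})$.

The construction is based on an idea of Han, Ihringer, and Van Maldeghem \cite{HIV26}.
They obtain optimally pseudorandom $K_4$-free graphs from the distance-$4$ graph of the dual split Cayley hexagon,
which has density about $1/q$. They view each edge as a path consisting of two halves,
and keep the edge if the halves have different colors.
This removes the degenerate triangles, and for $q\equiv 2\pmod 3$ the geometry excludes the remaining copies of $K_4$.
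We use the same graph and also compare the colors of the two halves.
For $q\equiv 1\pmod 3$, however, there is a coloring with three colors that is respected by $G_2(q)$,
and it controls the nondegenerate triangles as well.

\section{The construction}

From now on $q\equiv 1\pmod 3$ and $\F=\F_q$.
A point-line geometry is a \textit{generalized hexagon} of order $(q,q)$ if its incidence graph
is $(q+1)$-regular of girth $12$ and diameter $6$, see \cite{HVM}.
All distances are measured in the incidence graph.
We will use the girth in the following form: two different non-backtracking walks with the same ends
have total length at least $12$.
In particular, two lines at distance $4$ are disjoint and are met by exactly one further line, their \textit{center}.
Similarly, two points at distance $4$ are collinear with exactly one point, their \textit{midpoint}.

The numbers of lines at distance $2$, $4$, and $6$ from a given line are $q(q+1)$, $q^3(q+1)$, and $q^5$.
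So the total number of lines is
\begin{align}
 n=(q+1)(q^4+q^2+1)=(q^2+q+1)(q^3+1). \label{eq:n}
\end{align}

Let $\OO$ be the split octonion algebra over $\F$, which is written out in Appendix \ref{app:A}.
It has a multiplicative quadratic form $N$, a bilinear form $(x,y)=N(x+y)-N(x)-N(y)$,
and a conjugation $\bar x=(x,1)1-x$. We need the following identities, see \cite[Chapter 1]{SV00}:
\begin{align}
 &\overline{xy}=\bar y\,\bar x, \qquad \bar x(xy)=N(x)y=(yx)\bar x, \label{eq:o1}\\
 &\bar x(yz)+\bar y(xz)=(x,y)z, \label{eq:o2}\\
 &(xy,z)=(y,\bar xz)=(x,z\bar y). \label{eq:o3}
\end{align}
Call $x\neq 0$ \textit{null} if $N(x)=(x,1)=0$ or, equivalently, if $x^2=0$. Then $\bar x=-x$.

The points of the \textit{split Cayley hexagon} $H(q)$ are the subspaces $\F x$ with $x$ null.
Its lines are the $2$-dimensional subspaces of $\OO$ on which the multiplication vanishes identically.
It is a generalized hexagon of order $(q,q)$, and the automorphism group $G=G_2(q)$ of $\OO$
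is transitive on its lines, see \cite{Sch62} and \cite[\S4.3]{Wil09}.

\begin{Lemma}\label{lem:dist}
 Let $\F x$ and $\F y$ be distinct points.
 \begin{enumerate}
  \item They are collinear if and only if $xy=0$.
  \item If they are at distance $4$ with midpoint $\F z$, then $xy=-yx=az$ for some $a\in\F^*$.
  \item If they are at distance $6$, then $(x,y)\neq 0$.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 By \eqref{eq:o1}, we have $yx=\overline{xy}$. So $xy=0$ implies $yx=0$, and the first claim follows.

 Now suppose that $xy\neq 0$ and $(x,y)=0$. Then $N(xy)=0$, and \eqref{eq:o3} gives $(xy,1)=(y,\bar x)=0$.
 Hence, $xy$ is null and $yx=-xy$. By \eqref{eq:o1}, we have $x(xy)=(xy)y=0$.
 So the point spanned by $xy$ is at distance at most $2$ from both $\F x$ and $\F y$.
 This proves the third claim. It also proves the second,
 as there $xz=yz=0$ and, by \eqref{eq:o2}, $(x,y)=0$.
\end{proof}

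A \textit{weighted line} is a nonzero element $\ell=x\wedge y$ of $\bigwedge^2 L$, where $L$ is a line of $H(q)$.
Thus, each line carries $q-1$ weighted lines, which are scalar multiples of each other.
The group $G$ acts on weighted lines by $g(x\wedge y)=gx\wedge gy$.
Distances and centers of weighted lines refer to the underlying lines.

As $q\equiv 1\pmod 3$, there is a surjective homomorphism $\chi\colon \F^*\to\Z_3$, where $\Z_3$ is written additively.
Its kernel is the set of cubes, so $\chi(-1)=0$.
Let $\ell$ and $m$ be weighted lines at distance $2$, meeting in the point $\F x$.
Write $\ell=x\wedge y$ and $m=x\wedge z$.
Then $\F y$ and $\F z$ are at distance $4$ with midpoint $\F x$, so $yz=ax$ for some $a\in\F^*$.
We define the \textit{color} of the pair by
\[
 c(\ell,m)=\chi(a).
\]

\begin{Lemma}\label{lem:color}
 The color is well defined. For all $g\in G$ and $s\in\F^*$, it satisfies
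 \[
  c(m,\ell)=c(\ell,m),\qquad c(g\ell,gm)=c(\ell,m),\qquad c(s\ell,m)=c(\ell,m)+\chi(s).
 \]
\end{Lemma}
\begin{proof}
 Given $x$, the vectors $y$ and $z$ are determined up to adding multiples of $x$.
 This does not change $yz$, as $yx=xz=x^2=0$.
 If we replace $x$ by $sx$, then we have to replace $y$ and $z$ by $s^{-1}y$ and $s^{-1}z$.
 This turns $a$ into $s^{-3}a$, which has the same image under $\chi$.
 Interchanging $\ell$ and $m$ turns $a$ into $-a$.
 Applying an automorphism of $\OO$ does not change $a$, and replacing $y$ by $sy$ turns $a$ into $sa$.
\end{proof}

Now let $\ell$ and $\ell'$ be at distance $4$, and let $m$ be any weighted line on their center. Put
\[
 \omega(\ell,\ell')=c(\ell,m)-c(m,\ell').
\]
By Lemma \ref{lem:color}, this does not depend on the choice of $m$, it is invariant under $G$, and
\begin{align}
 \omega(\ell',\ell)=-\omega(\ell,\ell'),\qquad \omega(\ell,s\ell')=\omega(\ell,\ell')-\chi(s). \label{eq:omega}
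\end{align}

\begin{Definition}
 Fix a weighted line $\ell_*$ on a line $L_*$. For $i\in\Z_3$, let $A_i$ be the set of all $g\in G$
 such that $g\ell_*$ is at distance $4$ from $\ell_*$ and $\omega(\ell_*,g\ell_*)=i$.
\end{Definition}

The set in Theorem \ref{thm:main} will be $A_1$, and the set in Theorem \ref{thm:cube} will be $A_0$.

\begin{Remark}
\begin{enumerate}
 \item The lines of $H(q)$ are the points of the dual hexagon, so ``distance $4$'' is the relation used in \cite{HIV26}.
 The coloring there depends on the choice of a base point and is not invariant under $G$.
 \item Kedlaya's sets \cite{Ked97} consist of the elements which map a base point into a set $T$, and which map $T$ off itself.
 He chooses $T$ at random, so its size is about the square root of the degree of the action.
 The set $A_1$ is of the same kind, but the geometry allows $T$ to have density about $1/(3q)$ in an action on the weighted lines.
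\end{enumerate}
\end{Remark}

\section{The size}

We count the elements of $A_i$ in a subgroup, as this covers both families of groups.

\begin{Lemma}\label{lem:count}
 Let $H$ be a subgroup of $G$, let $O$ be the $H$-orbit of $L_*$, and let $k$ be the number of lines of $O$
 at distance $4$ from $L_*$. Suppose that $h\ell_*=s\ell_*$ for some $h\in H$ and some non-cube $s$. Then
 \[
  \frac{|A_i\cap H|}{|H|}=\frac{k}{3|O|}\qquad\text{for all } i\in\Z_3.
 \]
\end{Lemma}
\begin{proof}
 The three sets $A_i\cap H$ partition the set of those $g\in H$ for which $gL_*$ is at distance $4$ from $L_*$.
 There are $k|H|/|O|$ such elements. By \eqref{eq:omega}, we have
 \begin{align}
  A_ih=A_{i-\chi(s)}. \label{eq:shift}
 \end{align}
 As $\chi(s)\neq 0$, the three sets have the same size.
\end{proof}

\begin{Proposition}\label{prop:size}
 Each $A_i$ has density $q^3/(3(q^4+q^2+1))$ in $G$.
\end{Proposition}
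\begin{proof}
 Appendix \ref{app:A} exhibits a weighted line which is multiplied by any prescribed $s\in\F^*$ by some element of $G$.
 As $G$ is transitive on lines, the same is true for $\ell_*$.
 Now apply Lemma \ref{lem:count} with $H=G$, $|O|=n$, and $k=q^3(q+1)$.
\end{proof}

\begin{Proposition}\label{prop:unitary}
 There is a subgroup $H\cong\SU_3(q)$ of $G$ such that, for a suitable choice of $\ell_*$,
 each $A_i\cap H$ has density at least $(q^4-1)/(3n)$ in $H$.
\end{Proposition}
\begin{proof}
 We use the second model in Appendix \ref{app:A}.
 Its elements are pairs $[a,u]$ with $a\in\F_{q^2}$ and $u\in\F_{q^2}^3$.
 Such a nonzero pair is null if and only if $a+a^q=0$ and $a^{q+1}+u\cdot u^q=0$.
 The group $H=\SU_3(q)$, of order $q^3(q^3+1)(q^2-1)$, acts by $[a,u]\mapsto[a,Mu]$.

 Choose a null element $y=[a,u]$ with $a\neq 0$, and let $L_*$ be a line through $\F y$.
 The first coordinates of the elements of $L_*$ have trace zero, so they lie in $\F a$.
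 Hence, $L_*$ contains a null element $x=[0,v]$. Put $\ell_*=x\wedge y$.
 For the Hermitian form, $v$ is isotropic and $u$ is not, so $u$ and $v$ are independent over $\F_{q^2}$.

 Let $M\in H$ stabilize $L_*$. As $M$ preserves first coordinates, we have
 \[
  Mx=sx,\qquad My=y+rx
 \]
 for some $s\in\F^*$ and $r\in\F$. In particular, $M\ell_*=s\ell_*$.
 The values of $s$ that occur form a subgroup of $\F^*$, say of index $j$.
 The pair $(s,r)$ determines $M$ on the span of $u$ and $v$.
 At most $q$ elements of $\SU_3(q)$ fix a given $2$-dimensional subspace elementwise,
 namely the identity and the unitary transvections with that axis.
 So the stabilizer of $L_*$ has order at most $q^2(q-1)/j$, and the orbit $O$ of $L_*$ satisfies
 \[
  n\geq |O|\geq j\,q(q+1)(q^3+1).
 \]
 By \eqref{eq:n}, this forces $j=1$, and then $O$ misses at most $q^3+1$ lines.
 Thus, Lemma \ref{lem:count} applies with $k\geq q^3(q+1)-(q^3+1)=q^4-1$.
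\end{proof}

\section{No products}

If $g$, $h$, and $gh$ all lie in $A_0\cup A_1\cup A_2$, then $\ell_*$, $g\ell_*$, and $gh\ell_*$ are pairwise at distance $4$.
So we have to understand such triples. As in \cite{HIV26}, they come in two kinds (Fig.\ \ref{fig:cases}).

Let $L_0,L_2,L_4$ be lines pairwise at distance $4$. We read indices modulo $6$.
For odd $i$, let $L_i$ be the center of $L_{i-1}$ and $L_{i+1}$.
For all $i$, let $\F x_i$ be the common point of $L_{i-1}$ and $L_i$.

\begin{figure}[ht!]
\begin{center}
\begin{tikzpicture}[scale=.9, every node/.style={font=\small}]
\begin{scope}[xshift=-6cm]
\draw (-1.8,-.7)--(1.8,-.7);
\node[below] at (0,-.8) {$L_1=L_3=L_5$};
\foreach \x/\i in {-1.2/0,0/2,1.2/4}{
 \draw[very thick] (\x,-.7)--(\x,.9) node[above] {$L_{\i}$};
 \fill (\x,-.7) circle (2pt);}
\end{scope}
\foreach \i in {0,...,5}{
 \coordinate (v\i) at ({60*\i}:1.3);
 \fill (v\i) circle (2pt);
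 \node at ({60*\i}:1.68) {$x_{\i}$};
 \node at ({60*\i+30}:1.5) {$L_{\i}$};}
\draw (v1)--(v2) (v3)--(v4) (v5)--(v0);
\draw[very thick] (v0)--(v1) (v2)--(v3) (v4)--(v5);
\end{tikzpicture}
\end{center}
\caption{Three lines with a common center, and three alternate sides of a hexagon.}
\label{fig:cases}
\end{figure}

\begin{Lemma}\label{lem:cases}
 One of the following holds.
 \begin{enumerate}
  \item The three centers coincide.
  \item For all $i$, the points $\F x_{i-1}$ and $\F x_{i+1}$ are at distance $4$ with midpoint $\F x_i$,
  and the points $\F x_i$ and $\F x_{i+3}$ are at distance $6$.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 If two centers coincide, then this line meets $L_0$, $L_2$, and $L_4$, so it is also the third center.
 Suppose that the centers are distinct, and consider the closed walk
 $\F x_0,L_0,\F x_1,L_1,\ldots,L_5,\F x_0$ of length $12$.
 It does not backtrack at a point, as $L_{i-1}\neq L_i$.
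 It does not backtrack at a center, as lines at distance $4$ are disjoint.
 Suppose that it backtracks at $L_0$, that is, $\F x_0=\F x_1$. Then
 \[
  L_4,\ \F x_5,\ L_5,\ \F x_0,\ L_1,\ \F x_2,\ L_2
 \]
 is a non-backtracking walk of length $6$ between two lines at distance $4$, contradicting the girth.
 The same applies to $L_2$ and $L_4$.
 So the walk never backtracks and, again by the girth, each part of it of length at most $6$ is a shortest path.
\end{proof}

\begin{Proposition}\label{prop:triangle}
 If $\ell_0,\ell_2,\ell_4$ are weighted lines pairwise at distance $4$, then
 \[
  \omega(\ell_0,\ell_2)+\omega(\ell_2,\ell_4)+\omega(\ell_4,\ell_0)=0.
 \]
\end{Proposition}
\begin{proof}
 Let $L_0,L_2,L_4$ be the underlying lines, and choose weighted lines $\ell_1,\ell_3,\ell_5$ on the centers.
 With $c_i=c(\ell_{i-1},\ell_i)$, the sum in question is
 \begin{align}
  c_1-c_2+c_3-c_4+c_5-c_0. \label{eq:alt}
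 \end{align}
 In the first case of Lemma \ref{lem:cases}, we may take $\ell_1=\ell_3=\ell_5$.
 As the color is symmetric, we get $c_0=c_1$, $c_2=c_3$, and $c_4=c_5$, so \eqref{eq:alt} vanishes.

 In the second case, write $\ell_i=b_i\,x_i\wedge x_{i+1}$ and, using Lemma \ref{lem:dist},
 $x_{i-1}x_{i+1}=a_ix_i$, where $a_i,b_i\in\F^*$.
 Since $\ell_{i-1}=x_i\wedge(-b_{i-1}x_{i-1})$ and $\ell_i=x_i\wedge(b_ix_{i+1})$, we have
 \[
  c_i=\chi(a_i)+\chi(b_{i-1})+\chi(b_i).
 \]
 Each $\chi(b_i)$ occurs twice in \eqref{eq:alt}, with opposite signs. Hence, \eqref{eq:alt} equals
 \[
  \chi(a_1a_3a_5)-\chi(a_0a_2a_4).
 \]
 For null $x,y,z$, put $t(x,y,z)=(xy,z)$. By \eqref{eq:o3}, we have $t(x,y,z)=-t(x,z,y)=-t(z,y,x)$,
 so $t$ is invariant under cyclic shifts of its arguments. Moreover,
 \[
  t(x_{i-1},x_{i+1},x_{i+3})=a_i\,(x_i,x_{i+3}).
 \]
 We multiply these equations over the even $i$, and then over the odd $i$.
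 With $\Delta=(x_0,x_3)(x_1,x_4)(x_2,x_5)$, this gives
 \[
  t(x_1,x_3,x_5)^3=a_0a_2a_4\,\Delta,\qquad t(x_0,x_2,x_4)^3=a_1a_3a_5\,\Delta.
 \]
 By Lemma \ref{lem:dist}, we have $\Delta\neq 0$. As $\chi$ vanishes on cubes,
 both $\chi(a_0a_2a_4)$ and $\chi(a_1a_3a_5)$ are equal to $-\chi(\Delta)$.
\end{proof}

\begin{Proposition}\label{prop:prod}
 If $g\in A_i$, $h\in A_j$, and $gh\in A_k$, then $k=i+j$.
\end{Proposition}
\begin{proof}
 The weighted lines $\ell_*$, $g\ell_*$, $gh\ell_*$ are pairwise at distance $4$.
 We have $\omega(\ell_*,g\ell_*)=i$, $\omega(g\ell_*,gh\ell_*)=\omega(\ell_*,h\ell_*)=j$, and $\omega(gh\ell_*,\ell_*)=-k$.
 Now apply Proposition \ref{prop:triangle}.
\end{proof}

As $1+1\neq 1$ in $\Z_3$, the set $A_1$ is product-free.
By Proposition \ref{prop:size}, this proves Theorem \ref{thm:main}.
For $q\equiv 1\pmod 3$, the group $\SU_3(q)$ has trivial center, so it is isomorphic to $\PSU_3(q)$.
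Thus, Proposition \ref{prop:unitary} gives Theorem \ref{thm:unitary}.

For Theorem \ref{thm:cube}, take $B=A_0$.
We have $\omega(\ell_*,g^{-1}\ell_*)=\omega(g\ell_*,\ell_*)=-\omega(\ell_*,g\ell_*)$, so $A_i^{-1}=A_{-i}$ and $B=B^{-1}$.
Choose $h\in G$ with $h\ell_*=s\ell_*$ and $\chi(s)=1$, and suppose that $h=g_1g_2g_3$ with $g_1,g_2,g_3\in B$.
By \eqref{eq:shift}, we get $g_2g_3=g_1^{-1}h\in A_{-1}$, contradicting Proposition \ref{prop:prod}.
Hence, $h\notin B^3$.

\section{Conclusion}

The exponent in \eqref{eq:gowers} is now known to be optimal, but the constant is not:
we only know that the limit superior of $\alpha(G)D^{1/3}$, as $D\to\infty$, lies between $1/3$ and $1$.

Our construction needs a cubic character of $\F_q^*$.
If $q>3$ is a power of $3$, then $D(G_2(q))=q^4+q^2+1$, see \cite{Lub01},
so \eqref{eq:gowers} rules out product-free sets of density $\Omega(1/q)$.
For $q\equiv 2\pmod 3$, $q>2$, the case used in \cite{HIV26}, we have $D(G_2(q))=q^3-1$.
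There such sets may exist, but we have not found any.
The order of $\alpha(\PSL_2(q))$ also remains open.
Finally, Kedlaya \cite{Ked97} proved that every nontrivial finite group $G$ has a product-free set of size $\Omega(|G|^{11/14})$.
We do not improve this bound. Its worst case are the Ree groups ${}^2G_2(q)$,
which act on the same hexagon, but in characteristic $3$.

\appendix

\section{The split octonions}\label{app:A}

\textit{Zorn's model} of $\OO$ consists of the arrays
$\left(\begin{smallmatrix} a&u\\ v&b\end{smallmatrix}\right)$ with $a,b\in\F$ and $u,v\in\F^3$.
The norm is $ab-u\cdot v$, and the multiplication is
\[
 \begin{pmatrix} a&u\\ v&b\end{pmatrix}
 \begin{pmatrix} a'&u'\\ v'&b'\end{pmatrix}
 =
 \begin{pmatrix} aa'+u\cdot v' & au'+b'u-v\times v'\\ a'v+bv'+u\times u' & bb'+v\cdot u'\end{pmatrix}.
\]
Every $M\in\SL_3(\F)$ gives an automorphism, which fixes $a$ and $b$ and maps $(u,v)$ to $(Mu,M^{-T}v)$.
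With $e_1,e_2,e_3$ the standard basis of $\F^3$, the elements
\[
 x=\begin{pmatrix} 0&e_1\\ 0&0\end{pmatrix},\qquad y=\begin{pmatrix} 0&0\\ e_2&0\end{pmatrix}
\]
span a line of $H(q)$, and $M=\mathrm{diag}(s,1,s^{-1})$ multiplies $x\wedge y$ by $s$.

For the second model, start with Zorn's model over $\F_{q^2}$, and write $u^q$ for the coordinatewise $q$-th power of $u$.
The arrays
\[
 [a,u]=\begin{pmatrix} a&u\\ -u^q&a^q\end{pmatrix}
\]
are closed under multiplication. They form an octonion algebra over $\F_q$ with norm $a^{q+1}+u\cdot u^q$,
and $([a,u],1)=a+a^q$.
All octonion algebras over a given finite field are isomorphic \cite[Chapter 1]{SV00}, so this is again $\OO$.
The matrices $M\in\SL_3(\F_{q^2})$ that preserve the Hermitian form $u\cdot u^q$ form the group $\SU_3(q)$.
They act faithfully on this algebra by the automorphisms $[a,u]\mapsto[a,Mu]$.

\end{document}
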